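# Dispersive estimates for $(-\Delta)^m+V$ with rough scaling-critical potentials in the sharp range of dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m\ge2$ and $H=(-\Delta)^m+V$ on $\mathbb R^n$. Erdoğan, Goldberg and Green proved $\|e^{-itH}P_{ac}\|_{L^1\to L^\infty}\lesssim|t|^{-n/2m}$ for scaling-critical $V$ when $2m<n<4m$. We prove this estimate for $2m<n\le 4m^2-m$, still with no smoothness of $V$. In every higher dimension it fails for some continuous compactly supported $V$. We also allow embedded positive eigenvalues, prove pointwise kernel bounds, and find the sharp range of smoothing estimates for every $n>2m$.

## 1. Introduction

Throughout, $m\ge2$ is an integer, $n>2m$, and $V$ is real. Put $U_\beta(t)=|H|^{\beta-\frac n{2m}}e^{-itH}P_{ac}(H)$ and consider
$$\|U_\beta(t)\|_{L^1\to L^\infty}\lesssim|t|^{-\beta}.\tag{1.1}$$
For $V=0$ this holds when $0<\beta\le n/2$. The usual dispersive estimate is the case $\beta=n/2m$.

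### Previous results

Suppose that zero energy is regular and that $H$ has no positive eigenvalues.

- Erdoğan, Goldberg and Green [EGG1] proved (1.1) for $2m<n<4m$ and $0<\beta\le n/2$. Their potentials form the closure of $C_c$ in the Kato norm $\sup_z\int|V(x)||x-z|^{2m-n}dx$.
- For $n\ge4m$, (1.1) follows from the wave operator bounds of Erdoğan and Green [EG1, EG2]. These require smoothness of $V$ and decay faster than $|x|^{-n-3}$.
- Cheng, Huang, Huang and Zheng proved that $e^{-itH}P_{ac}$ obeys the free pointwise kernel bound in odd dimensions. For $2m<n<4m$ they assume $|V|\lesssim\langle x\rangle^{-n-4-}$ [CHHZ1]. For $n>4m$ they assume $V\in C^{\frac{n+1}2-2m}$ with decay [CHHZ2], and note that the sharp regularity for the dispersive estimate is unclear.

The recent work [CSWY] also excludes positive eigenvalues, which can occur even for $V\in C_c^\infty$ [FSWY]. In the negative direction, [EGG2] shows that for $n\ge4m$ a frequency-localized form of (1.1) with $\beta=n/2$ fails for rough potentials. This extends the counterexample of Goldberg and Visan [GV] for $m=1$.

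### New results

For $1\le p<n/2m$ define
$$\mathcal M_V(z,r)=r^{2m}\Big(r^{-n}\int_{B(z,r)}|V|^p\Big)^{1/p},\qquad \|V\|_*=\sup_z\int_0^\infty\mathcal M_V(z,r)\,\frac{dr}r .$$
Let $\mathcal K_p$ be the closure of $C_c^\infty$ in this norm, which is invariant under $V\mapsto r^{2m}V(r\,\cdot)$. The class $\mathcal K_1$ is exactly that of [EGG1]. Every $\mathcal K_p$ contains the Lorentz space $L^{n/2m,1}$, and hence every $V$ with $|V|\lesssim\langle x\rangle^{-2m-\varepsilon}$. We fix
$$p=1\ \text{ if } n<4m,\qquad\qquad \frac{n-3}{4m-4}<p<\frac n{2m}\ \text{ if } n\ge4m.\tag{1.2}$$
The second range is nonempty because $m\geq2$.

Let $G=(-\Delta)^{-m}$. We call zero *regular* if $I+VG$ is injective on $L^1$. For $n<4m$ this follows from the absence of a zero eigenvalue or resonance, as shown in [EGG1, §5]. It always holds for small $V$. Set
$$\beta_*=\min\{n/2,\ 2m-\tfrac12\}.$$

**Theorem A.** *Let $V\in\mathcal K_p$ with $p$ as in (1.2), and let zero be regular. Then (1.1) holds for $0<\beta\le\beta_*$. If $\frac n{2m}\le\beta\le\beta_*$, then also*
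$$|U_\beta(t)(x,y)|\lesssim|t|^{-\beta}\big(1+|t|^{-\frac1{2m}}|x-y|\big)^{-\frac{2m(\beta_*-\beta)}{2m-1}}.\tag{1.3}$$
*In particular, for $2m<n\le4m^2-m$,*
$$|e^{-itH}P_{ac}(x,y)|\lesssim|t|^{-\frac n{2m}}\big(1+|t|^{-\frac1{2m}}|x-y|\big)^{-\frac{\min\{n(m-1),\ 4m^2-m-n\}}{2m-1}}.$$

Here $U_\beta$ is the sum of its dyadic spectral pieces. We show that their kernels are absolutely summable with these bounds.

**Theorem B.** *Let $n\ge4m$. There are points $x_0\ne y_0$ and a continuous real $V$, supported in the unit ball and arbitrarily small, with the following property. Let $\beta>0$, and suppose that*
$$|\langle U_\beta(t)f,g\rangle|\le Ct^{-\alpha}\|f\|_1\|g\|_1\qquad(0<t<1)$$
*for all test functions $f,g$ supported in some fixed neighbourhoods of $y_0,x_0$. Then $\alpha\ge\beta+\frac{\beta-\beta_*}{2m-1}$.*

In Theorem B, $\langle U_\beta(t)f,g\rangle$ may be read as a distribution in $t$. The theorem shows that for $n\ge4m$ neither $\beta_*$ nor the spatial exponent in (1.3) can be increased. It also shows that the dispersive estimate fails for $n>4m^2-m$.

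Theorem A contains both main theorems of [EGG1] and improves them in three ways.

1. The dimension range is the optimal one. For $\Delta^2+V$ it grows from $5\le n\le7$ to $5\le n\le14$.
2. No assumption is made about positive eigenvalues.
3. For $n<4m$, even or odd, the full free pointwise bound holds on the whole class $\mathcal K_1$.

We do not treat a singular zero energy, and we do not claim that $p=1$ suffices for $n\ge4m$.

### Method

For $n\ge4m$ the free resolvent grows like $\lambda^{\frac{n+1}2-2m}$. Taking absolute values in the Born series loses this factor at every step. We instead use cylindrical coordinates about the line through $x$ and $y$. We keep the cancellation along the $(n-2)$-spheres around this line, and take absolute values only in the other two variables. The loss then occurs only twice, whatever the order of the term.

The use of $L^1$ norms in the variable dual to $\lambda$ comes from [B, BG, EGG1]. Summing Born series with Kato norms goes back to [RS].

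## 2. Preliminaries

Put
$$\kappa=n-2m,\quad a=\tfrac{n-1}2,\quad\nu=\tfrac{n-3}2,\quad s=\min\{a,2m-1\},\quad b=a-s .$$
Then $\beta_*=s+\frac12$ and $2\le s\le n-2$. Also $a+b=s+2b\ge\kappa$, with equality for $n\ge4m-1$.

We write $(f,g)=\int fg$, $B_r=B(0,r)$, and $\check F(\tau)=\frac1{2\pi}\int e^{-i\lambda\tau}F(\lambda)\,d\lambda$. The exponent $M$ is arbitrarily large. The cutoff $\theta\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$.

### Potentials

Hölder's inequality and the definition give
$$\sup_z\int\frac{|V(x)|}{|x-z|^\kappa}dx+\sup_{z,r}\sum_{j\in\mathbb Z}\mathcal M_V(z,2^jr)\lesssim\|V\|_* .\tag{2.1}$$
Since $\mathcal M_{1_E}(z,r)\lesssim\min\{r^{2m},r^{2m-n/p}|E|^{1/p}\}$, we have
$$\|1_E\|_*\lesssim|E|^{2m/n}.\tag{2.2}$$
This gives $L^{n/2m,1}\subset\mathcal K_p$.

A *truncation* of $V$ is a splitting $V=V_1+V_2$ with $V_1=V1_{\{|x|\le j,\,|V|\le j\}}$. By (2.2) and density, $\|V_2\|_*\to0$ as $j\to\infty$.

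Let $g$ be radial with $0\le g(z)\le|z|^{-\kappa}$, and identify it with its convolution operator. One leg of a path with $k+1$ legs from $x$ to $y$ has length at least $|x-y|/(k+1)$. Integrating out the other legs gives
$$\big[g(|V|g)^k\big](x,y)\le(k+1)^{\kappa+1}|x-y|^{-\kappa}\,\big\|g*|V|\big\|_\infty^k.\tag{2.3}$$

### The free resolvent

On the closed sector $\Sigma=\{0\le\arg\zeta\le\pi/4m\}\cup\{0\}$ let $\mathcal R_0(\zeta)=((-\Delta)^m-\zeta^{2m}-i0)^{-1}$. Partial fractions give
$$\mathcal R_0(\zeta)=\frac1{m\zeta^{2m}}\sum_{l=0}^{m-1}k_l^2\,\Phi_{k_l},\qquad k_l=\zeta e^{i\pi l/m},\tag{2.4}$$
where $\Phi_k$ is the Hankel kernel of $(-\Delta-k^2)^{-1}$. The kernel is a function of $r=|x-y|$. Uniformly for $|\zeta|\sim1$ it has two standard properties.

- For $r\ge1$ it is $e^{ir\operatorname{Re}\zeta}$ times a symbol of order $-a$ in $r$.
- For $r\le3$, the kernel of $\mathcal R_0-G$ and its $\zeta$-derivatives are $O(r^{1/2-\kappa})$. Indeed, at high frequency its multiplier is a symbol of order $-4m$.

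For $R\in\{1,2,4,\dots\}$, an *amplitude of scale $R$* is a smooth function $\sigma(\lambda,r)$ with $|\partial_\lambda^i\partial_r^j\sigma|\le C_{ij}R^{-j}$. It must be supported in $\frac14\le\lambda\le4$ and $r\le2R$, and also in $r\ge R/2$ if $R\ge2$. We put $k_\sigma=e^{i\lambda r}\sigma$, so that
$$|\check k_\sigma(\tau,r)|\lesssim\langle\tau-r\rangle^{-M}1_{r\le2R}.\tag{2.5}$$
Fix a real $\chi\in C_c^\infty(\frac14,4)$ equal to $1$ on $[\frac12,2]$.

**Lemma 1.** *There are a radial $0\le\varphi\in C_c^\infty(B_{1/2})$ and amplitudes $\sigma_R$ of scale $R$ such that*
$$\chi\mathcal R_0=\chi L+\sum_{R\ge1}G_R,\qquad G_R=R^{-a}\,\varphi*k_{\sigma_R}*\varphi .\tag{2.6}$$
*The kernel $L(\lambda,r)$ is real and supported in $r\le3$, where $|\partial_\lambda^j(L-G)|\lesssim r^{1/2-\kappa}$.*

*Proof.* Take $\int\varphi=1$, with support so small that $\hat\varphi(k):=\int\varphi(z)e^{ikz_1}dz\ne0$ for all complex $|k|\le5$. By the mean value property, convolution with $\varphi$ multiplies local solutions of $(\Delta+k^2)u=0$ by $\hat\varphi(k)$.

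Let $\widetilde{\mathcal R}$ be the sum (2.4), with $\zeta=\lambda$ and the $l$-th term divided by $\hat\varphi(k_l)^2$. The terms $l$ and $m-l$ are conjugate. Hence $\operatorname{Im}\widetilde{\mathcal R}=\hat\varphi(\lambda)^{-2}\operatorname{Im}\mathcal R_0$, which solves $(\Delta+\lambda^2)u=0$ on all of $\mathbb R^n$.

The kernel $S=\widetilde{\mathcal R}-\theta(r)\operatorname{Re}\widetilde{\mathcal R}$ is therefore smooth, and $L=\mathcal R_0-\varphi*S*\varphi$ is real and vanishes for $r>3$. Decompose $\chi S$ dyadically in $r$. ∎

### Limiting absorption

Let $w=|V|+\langle x\rangle^{-n-1}$, $\mathcal H=L^2(w)$ and $\mathcal H^*=L^2(1/w)$. The next bound is of Chanillo–Sawyer type [CS].

**Lemma 2.** *For $W_1,W_2\ge0$ and $\zeta\in\Sigma$,*
$$\|W_1^{1/2}\mathcal R_0(\zeta)W_2^{1/2}\|_{2\to2}\lesssim(\|W_1\|_*\|W_2\|_*)^{1/2}.\tag{2.7}$$
*The operator $\mathcal R_0(\zeta):\mathcal H^*\to\mathcal H$ is compact and norm continuous on $\Sigma$, and tends to $0$ as $\zeta\to+\infty$. The series (2.6) converges in this norm.*

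*Proof.* By considering $W=W_1/\|W_1\|_*+W_2/\|W_2\|_*$, we may assume $W_1=W_2=W$. Kernels that are $O(r^{-\kappa})$ are handled by (2.1) and Schur's test with test function $W^{1/2}$. This covers $\zeta=0$ and $n<4m$. After scaling to $|\zeta|=1$, it also covers the part $r\le2$.

Now let $n\ge4m$, and let $S_R$ be a smooth dyadic piece of the kernel at $r\sim R$. Its Fourier transform is $O(R)$. For $|\xi|\ge\frac14$ this follows from the decay $(r|\xi|)^{-a}$ of spherical means, and for $|\xi|\le\frac14$ from integration by parts in $r$. Schur's test gives
$$\|W^{p/2}S_RW^{p/2}\|\lesssim R^{-a+n-2mp}\|W\|_*^p .$$
Stein interpolation then gives $\|W^{1/2}S_RW^{1/2}\|\lesssim R^{a/p+1-2m}\|W\|_*$. This is summable because $p>\frac{a-1}{2m-2}>\frac a{2m-1}$, so (2.7) follows.

The bound $O(R)$ and scaling also give, for each ball $B$,
$$\|1_B\mathcal R_0(\lambda)1_B\|_{2\to2}\lesssim_B\lambda^{1-2m}\qquad(\lambda\ge1).\tag{2.8}$$
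The partial sums of (2.6) satisfy (2.7) uniformly, by the same proof. Truncating $w$ reduces the remaining claims to operators on $L^2(B)$. There they follow from (2.8) and the kernel bounds. ∎

In particular $H^m(\mathbb R^n)\subset\mathcal H$ compactly. So $H$ is defined as a form sum and has essential spectrum $[0,\infty)$.

Suppose $I+V\mathcal R_0(\lambda)$ is invertible on $\mathcal H^*$ for $\lambda$ in an interval. Then $\mathcal R_V=\mathcal R_0(I+V\mathcal R_0)^{-1}$ is the continuous boundary value of the resolvent of $H$. By Stone's formula the spectrum is absolutely continuous at the energies $\lambda^{2m}$, with density $\pi^{-1}\operatorname{Im}\mathcal R_V$. The same holds with $V$ replaced by the operator $V+P$ below.

The next lemma is a version of Agmon's decay theorem [A]. Adding $P$ to remove an embedded eigenvalue is a device from [AHS].

**Lemma 3.** *Let $P$ be the orthogonal projection onto $\ker(H-1)$. Then $P$ has finite rank, the functions in its range are $O(\langle x\rangle^{-M})$, and $I+(V+P)\mathcal R_0(1)$ is invertible on $\mathcal H^*$.*

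*Proof.* Let $P'$ be a self-adjoint finite-rank operator with rapidly decreasing kernel, possibly zero. Suppose that $f\in\mathcal H^*$, $u=\mathcal R_0(1)f$ and $f=-(V+P')u$. We claim that $\langle x\rangle^Mu\in L^2$ and $(H+P')u=u$.

We have $\operatorname{Im}\mathcal R_0(1)=\Gamma^*\Gamma$, where $\Gamma f$ is a constant multiple of $\hat f|_{S^{n-1}}$. By Lemma 2, $\Gamma$ is compact on $\mathcal H^*$. Since $\langle u,f\rangle$ is real, $\Gamma f=0$.

Given a unit vector $\vartheta$, choose $\psi\in C^\infty(S^{n-1})$ equal to $1$ near $\vartheta$ and to $0$ near $-\vartheta$. Then $u=A_\vartheta f$, where
$$A_\vartheta=\mathcal R_0(1)-2i\Gamma^*\psi\Gamma:\mathcal H^*\to\mathcal H$$
is compact. The kernel of $2i\Gamma^*\psi\Gamma$ is a multiple of $\int\psi(\xi)e^{iz\cdot\xi}d\xi$ over the sphere. For $z/|z|$ near $\vartheta$, only the stationary point $\xi=z/|z|$ contributes, and $\psi=1$ near it. So its full asymptotic expansion is the $e^{i|z|}$ part of the expansion of $\mathcal R_0-\overline{\mathcal R_0}$, which is the expansion of $\mathcal R_0$. Hence the kernel of $A_\vartheta$ decreases rapidly in a cone about $\vartheta$.

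Cover $\mathbb R^n$ by finitely many smaller cones. On each, estimate $u(x)$ for $|x|>t$ by splitting $f$ at $|y|=c_0t$, with $c_0$ small. The inner part contributes $O(|x|^{-M})$, since $\|f\|_{L^1(B_t)}$ grows at most polynomially. For the outer part, compactness gives $\|1_{|x|>t}A_\vartheta\|\to0$. Thus $h(t)=\|1_{|x|>t}u\|_{\mathcal H}$ satisfies
$$h(t)\le o(1)\,h(c_0t)+O(t^{-M}).$$
It follows that $h(t)=O(t^{-M})$ for every $M$, so $\langle x\rangle^Mu\in L^2$. Since $((-\Delta)^m-1)u=f\in H^{-m}$, we get $u\in H^m$, and the claim follows.

Now let $Hu=u$ and $f=-Vu$. Then $((-\Delta)^m-1-i\varepsilon)^{-1}f\to u$ in $L^2$, so $u=\mathcal R_0(1)f$. By compactness $\ker(H-1)$ is finite-dimensional, and by the claim $\langle x\rangle^Mu\in L^2$.

To get pointwise decay, note that $((-\Delta)^m+\mu^{2m})^{-1}$ has kernel $O(r^{-\kappa}e^{-2c_1\mu r})$. For $g=r^{-\kappa}e^{-c_1\mu r}$ we have $\|g*|V|\|_\infty\to0$ as $\mu\to\infty$. So for large $\mu$, the Neumann series and (2.3) bound the kernel of $(H+\mu^{2m})^{-1}$ by $Cg$. A high power of this operator has a bounded, exponentially decreasing kernel. Hence $u=O(\langle x\rangle^{-M})$.

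Finally, $1$ is not an eigenvalue of $H+P$. The claim with $P'=P$ and the Fredholm alternative finish the proof. ∎

Sections 3–5 prove the following statement.

**Proposition 4.** *Under the hypotheses of Theorem A there is a kernel $e(\lambda,x,y)$ such that*
$$F(H)P_{ac}(x,y)=\frac{2m}\pi\int_0^\infty F(\lambda^{2m})\,e(\lambda,x,y)\,\lambda^{2m-1}d\lambda\qquad\text{for }F\in C_c(0,\infty).$$
*For $N\in2^{\mathbb Z}$ and $\frac12\le\lambda\le2$ one has $e(N\lambda,x,y)=N^\kappa\int e^{i\lambda\tau}K_N(\tau,x,y)\,d\tau$, where*
$$\sup_{N,x,y}\int(1+|\tau|+N|x-y|)^s\,|K_N|\,d\tau<\infty,\tag{2.9}$$
$$\sup_{x,y}\ \sup_{t>0}\ \sum_N(tN^{2m})^s\int_{|\tau|\ge tN^{2m}}|K_N|\,d\tau<\infty.\tag{2.10}$$

## 3. Estimates in cylindrical coordinates

Fix a line in $\mathbb R^n$, called the axis. No constant below depends on it. Write $z=(h,\rho\omega)$, where $h$ is the coordinate along the axis, $\rho\geq0$ and $\omega\in S^{n-2}$. We call $c=(h,\rho)$ a *ring*. Let $d\omega$ be the uniform probability measure and $dc=|S^{n-2}|\rho^{n-2}d\rho\,dh$, so that $dz=dc\,d\omega$.

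For an amplitude $\sigma$ of scale $R$ and two rings $c,c'$, define
$$K_{c,c'}(\tau)g(\omega)=\int\check k_\sigma(\tau,|z-z'|)\,g(\omega')\,d\omega',\qquad D=\frac{\rho\rho'}R,\qquad\ell=\min\{1+D,R\}.$$
This operator vanishes unless $|c-c'|\le2R$.

**Lemma 5.** *We have*
$$\int\|K_{c,c'}(\tau)g\|_2\,d\tau\lesssim\ell^{1/2}(1+D)^{-\frac{n-2}2}\|g\|_2\le(1+D)^{-\nu}\|g\|_2 .$$

*Proof.* Write $K=K_{c,c'}$ and $|z-z'|=r(\omega\cdot\omega')$, where
$$r(v)^2=(h-h')^2+\rho^2+\rho'^2-2\rho\rho'v .$$
Since $|z-z'|^2\ge\rho\rho'|\omega-\omega'|^2$, for fixed $\omega$ the kernel is supported in a cap of measure $O((\ell/(1+D))^{(n-2)/2})$. The values $r(v)$, $|v|\le1$, that meet the support of $\sigma$ lie in an interval $J$ of length $O(\ell)$. By (2.5) and Schur's test,
$$\|K(\tau)\|_{2\to2}\lesssim\Big(\frac\ell{1+D}\Big)^{\frac{n-2}2}\langle\operatorname{dist}(\tau,J)\rangle^{-M}.\tag{3.1}$$
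This proves the lemma if $\ell\le2$. In all cases it handles the region $\operatorname{dist}(\tau,J)>\ell$.

Assume now $\ell>2$, so that $R>2$ and $D>1$. By Cauchy–Schwarz it suffices to prove
$$\int\|K(\tau)g\|_2^2\,d\tau\lesssim D^{-(n-2)}\|g\|_2^2.$$
By the Funk–Hecke theorem, the operators $K(\tau)$ are all diagonal in one orthonormal basis of spherical harmonics. So it suffices to show that, for each normalized harmonic $Z$, the eigenvalue $\Lambda(\tau)=\langle K(\tau)Z,Z\rangle$ satisfies
$$\|\Lambda\|_{L^2(\mathbb R)}\lesssim D^{-\nu-1/2}.\tag{3.2}$$

We have $\Lambda(\tau)=\int\check k_\sigma(\tau,r(v))F(v)\,dv$, where $F\,dv$ is the image of $\overline{Z(\omega)}Z(\omega')\,d\omega\,d\omega'$ under $\omega\cdot\omega'$. By Cauchy–Schwarz,
$$|\hat F(\eta)|^2\le\int|\widehat{Zd\omega}(\eta\omega)|^2d\omega .$$
The Agmon–Hörmander estimate [AH] in $\mathbb R^{n-1}$ states that $\int_{|\xi|\le T}|\widehat{Zd\omega}|^2d\xi\lesssim T\|Z\|_2^2$ for all $T>0$. In polar coordinates it gives
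$$\int_{T\le|\eta|\le2T}|\hat F|^2\,d\eta\lesssim T^{-2\nu}.$$
Splitting $\hat F$ at $|\eta|=D$, we obtain $F=F_1+F_2$ with
$$\|F_1\|_2+D^{-n}\|F_2^{(n)}\|_2\lesssim D^{-\nu}.\tag{3.3}$$

Extended by zero, $v\mapsto\check k_\sigma(\tau,r(v))$ belongs to $C_c^\infty(\mathbb R)$, and $|r'(v)|\sim D$ on its support. So (2.5) and Schur's test give, for any amplitude,
$$\Big\|\int\check k_\sigma(\tau,r(v))f(v)\,dv\Big\|_{L^2_\tau}\lesssim D^{-1/2}\|f\|_2 .\tag{3.4}$$

Let $\mathcal D=Rr^{-1}\partial_r=-D^{-1}\partial_v$. This operator preserves the class of functions $k_\sigma$. With $\sigma_1=r\sigma/(i\lambda R)$ we have $k_\sigma=\mathcal Dk_{\sigma_1}+R^{-1}k_{\sigma_2}$ for some amplitude $\sigma_2$. Iteration gives $k_\sigma=\mathcal D^nk_{\sigma'}+R^{-n}k_{\sigma''}$ with amplitudes $\sigma',\sigma''$. Integrating by parts,
$$\Lambda=\int(\mathcal D^n\check k_{\sigma'})F_1\,dv+D^{-n}\int\check k_{\sigma'}F_2^{(n)}\,dv+R^{-n}\int\check k_{\sigma''}F\,dv .$$
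The first two terms satisfy (3.2) by (3.3) and (3.4). The third satisfies it by (3.1), because $\ell\le R$. ∎

In the rest of this section, when $n<4m$ we also allow any $1<p<n/2m$. Put
$$\frac1q=\frac12+\frac1{2p},\qquad\epsilon_0=\frac\nu{p'}-b .$$
Then $\epsilon_0>0$ whenever $p>1$. For $n\ge4m$ this is exactly the lower bound in (1.2). If $p=1$, then $q=1$ and $b=\epsilon_0=0$.

For functions $u$ and measures $f$ define
$$\|u\|_Y=\int\langle\rho\rangle^{-b}\|u(c,\cdot)\|_{L^q(d\omega)}\,dc,\qquad\|f\|_X=\big\||f|*1_{B_1}\big\|_Y .$$
Point masses on the axis have $X$-norm $O(1)$. For $p=1$, $X$ is the space of finite measures.

Convolution with $1_{B_t}$ is bounded on $Y$ for each fixed $t$. To see this, apply Schur's test on each pair of rings and integrate in $c$. Since $1_{B_{t+1}}\lesssim1_{B_1}*1_{B_{t+2}}$, it follows that
$$\|A\|_{X\to X}\lesssim_t\sup_z\|A\delta_z\|_{\rm TV}\quad\text{if the kernel of $A$ is supported in }|z-z'|\le t.\tag{3.5}$$
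Finally, let $d\mu_R(\tau)=(1+|\tau|/\max\{R,1\})^n\,d\tau$.

**Lemma 6.** *For dyadic $R\ge1$,*
$$\int|(f,\check G_R(\tau)g)|\,d\mu_R\lesssim R^{-s}\|f\|_X\|g\|_X,\tag{3.6}$$
$$\int\|V\check G_R(\tau)f\|_X\,d\mu_R\lesssim\sup_z\mathcal M_V(z,R)\,\|f\|_X,\tag{3.7}$$
$$\sum_{R\ge1}\int\|V\check G_R(\tau)f\|_X\,d\mu_R\lesssim\|V\|_*\|f\|_X.\tag{3.8}$$
*If $V$ and $f$ vanish for $\rho<\rho_0$, where $\rho_0\ge2$, then (3.7) holds with the extra factor $(R/\rho_0^2)^{\epsilon_0}+R^{-\epsilon_0}$.*

*Proof.* The function $(\tau/R)^n\check k_\sigma$ has the form $\check k_{\sigma'}$, so we may replace $d\mu_R$ by $d\tau$. Put $W=|V|*1_{B_1}$. Then $\mathcal M_W(z,r)\lesssim\mathcal M_V(z,2r)$ for $r\ge1$. Also
$$\|\varphi*f\|_Y\lesssim\|f\|_X,\qquad\|V(\varphi*u)\|_X\lesssim\|Wu\|_Y,$$
the second because $|V(\varphi*u)|*1_{B_1}\lesssim|Wu|*1_{B_2}$. So it suffices to prove the estimates on $Y$, with $W$ in place of $V$ and $R^{-a}k_\sigma$ in place of $G_R$.

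On a fixed pair of rings we have
$$\int|(f,K(\tau)g)|\,d\tau\lesssim\frac{\|f\|_q\|g\|_q}{(1+D)^{b+\epsilon_0}},\qquad\int\|WK(\tau)g\|_q\,d\tau\lesssim\frac{\|W(c,\cdot)\|_p\|g\|_q}{(1+D)^{b+\epsilon_0}}.\tag{3.9}$$
Indeed, for $(p,q)=(1,1)$ these hold with no gain in $D$, by (2.5). For $(p,q)=(\infty,2)$ they hold with gain $(1+D)^{-\nu}$, by Lemma 5. Bilinear complex interpolation gives (3.9).

If $|c-c'|\le2R$, then $1+D\gtrsim\langle\rho\rangle\langle\rho'\rangle/R$. Hence
$$R^{-a}(1+D)^{-b}\lesssim R^{-s}\langle\rho\rangle^{-b}\langle\rho'\rangle^{-b}.\tag{3.10}$$
Integrating the first bound in (3.9) over $c$ and $c'$ proves (3.6).

For the other bounds, by Minkowski's inequality it suffices to estimate
$$A_R(c')=\sup_{\|g\|_q=1}R^{-a}\langle\rho'\rangle^b\iint\langle\rho\rangle^{-b}\|WK_{c,c'}(\tau)g\|_q\,d\tau\,dc .$$

*Case $\rho'\le4R$.* All relevant rings lie in $B=B(z_0,6R)$, where $z_0=(h',0)$. Since $2bp'<n-1$ for $p>1$, we have $\|\rho^{-2b}\|_{L^{p'}(B)}\lesssim R^{n/p'-2b}$. This also holds for $p=1$, where $b=0$. By (3.9), (3.10) and Hölder's inequality,
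$$A_R(c')\lesssim R^{-s}\|W\|_{L^p(B)}R^{n/p'-2b}\lesssim R^{\kappa-s-2b}\mathcal M_W(z_0,6R)\lesssim\mathcal M_V(z_0,12R).\tag{3.11}$$
Under the support assumption, the unused factor $(1+D)^{-\epsilon_0}$ is $O((R/\rho_0^2)^{\epsilon_0})$.

*Case $\rho'>4R$.* Now $\rho\sim\rho'$ and $\ell=R$, and the relevant rings have $dc$-measure $O(R^2\rho'^{\,n-2})$. Consider the analytic family $g\mapsto W^{p\zeta}K_{c,c'}(\tau)g$.

- For $\operatorname{Re}\zeta=1$, (2.5) shows that it maps $L^1_\omega\to L^1_{\tau,c}L^1_\omega$ with norm $\lesssim\sup_z\int_{B(z,2R)}W^p$.
- For $\operatorname{Re}\zeta=0$, Lemma 5 shows that it maps $L^2_\omega\to L^1_{\tau,c}L^2_\omega$ with norm $\lesssim R^2\rho'^{\,n-2}R^{1/2}(R/\rho'^2)^{(n-2)/2}=R^{n-\nu}$.

Stein interpolation at $\zeta=1/p$ gives
$$A_R(c')\lesssim R^{\kappa-a-\nu/p'}\sup_z\mathcal M_W(z,2R)\lesssim R^{-\epsilon_0}\sup_z\mathcal M_V(z,R).\tag{3.12}$$

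Estimates (3.11) and (3.12) prove (3.7) and its refinement. The point $z_0$ does not depend on $R$. So for $p>1$, (2.1) gives $\sup_{c'}\sum_RA_R(c')\lesssim\|V\|_*$, which proves (3.8).

For $p=1$ we have $a\ge\kappa$. Then (2.5) gives $\sum_R\int|\check G_R(\tau,z)|\,d\mu_R\lesssim|z|^{-\kappa}$, and (3.8) follows from (2.1). ∎

## 4. High and low frequencies

Put $V_N=N^{-2m}V(\cdot/N)$. Then
$$\mathcal R_V(N\lambda)(x,y)=N^\kappa\mathcal R_{V_N}(\lambda)(Nx,Ny),\qquad\mathcal M_{V_N}(Nz,Nr)=\mathcal M_V(z,r).$$
We work in the rescaled variables with $\frac12\le\lambda\le2$. We treat three cases together, each with an auxiliary operator $G'$.

- **(H)** $N$ is large and $G'=0$.
- **(L)** $N$ is small and $G'=1_{B_1}G1_{B_1}$.
- **(S)** $N=1$, $G'=0$, and $V$ is replaced by the tail $V_2$ of a truncation, with $\|V_2\|_*$ small.

Let $\Omega=(I+V_NG')^{-1}$, which is the identity in cases (H) and (S).

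### Step 1: the expansion

We first construct $\Omega$ in case (L). In the original variables $G'$ is $1_{B_{1/N}}G1_{B_{1/N}}$.

For $V\in C_c^\infty$, the map $z\mapsto VG\delta_z\in L^1$ is continuous and vanishes at infinity. By (2.1) and density, $VG$ is therefore compact from finite measures to $L^1$, and $VG'\to VG$ in that norm as $N\to0$. Since zero is regular, $\Omega$ exists and is uniformly bounded on finite measures for small $N$.

The same is true on $\mathcal H^*$, with consistent inverses. Indeed, if $f\in\mathcal H^*$ and $g=(I+VG')f\in L^1$, then a truncation gives
$$f=(I+V_2G')^{-1}(g-V_1G'f)\in L^1.$$
This also holds with $G$ in place of $G'$. Now use the Fredholm alternative and the norm convergence $G'\to G$ from $\mathcal H^*$ to $\mathcal H$, which follows from compactness.

The operator $\Omega$ is real, and $\Omega V_N$ is symmetric. In the rescaled variables $\Omega-I=1_{B_1}(\Omega-I)1_{B_1}$. So $\|\Omega\|_{X\to X}\lesssim1$ by (3.5).

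Put $\mathcal R'=\mathcal R_0-G'$. In all three cases, Lemma 2 shows that $\Omega V_N\mathcal R'$ is small on the rescaled space $\mathcal H^*$. Since $I+V_N\mathcal R_0=\Omega^{-1}(I+\Omega V_N\mathcal R')$, we get
$$\mathcal R_{V_N}=G'\Omega+\sum_{k\ge1}(-1)^{k-1}\,\Omega^t\mathcal R'(\Omega V_N\mathcal R')^{k-1}\Omega,\tag{4.1}$$
where $\Omega^t$ is the transpose. Put $G_0=\chi(L-G')$. Then $\mathcal R'=\sum_RG_R$, summed over the *labels* $R\in\{0,1,2,4,\dots\}$.

### Step 2: geometric decay

For $\xi=(R,\tau)$ put $T_\xi=\Omega V_N\check G_R(\tau)$, and let $\int d\xi$ mean $\sum_R\int d\mu_R(\tau)$. Define
$$\mathfrak n_k=\sup_{\text{axes}}\ \sup_{\|f\|_X\le1}\int\|T_{\xi_1}\cdots T_{\xi_k}f\|_X\,d\xi_1\cdots d\xi_k .$$
These numbers are submultiplicative. By (3.8) for $R\geq1$, and by (3.5), Lemma 1 and (2.1) for $R=0$, we have $\mathfrak n_1\lesssim\|V\|_*$. We claim that $\mathfrak n_2\le\frac14$ in each case, so that
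$$\mathfrak n_k\lesssim2^{-k}.\tag{4.2}$$

Case (S) is immediate. In cases (H) and (L) we show that $\mathfrak n_2\to0$. By the bound on $\mathfrak n_1$, we may take $V\in C_c^\infty$ in the explicit factor $V_N$ of $T_\xi$. Then, for some $\varepsilon>0$,
$$\sup_z\mathcal M_{V_N}(z,R)\lesssim\min\{R/N,N/R\}^\varepsilon.\tag{4.3}$$

*Case (L).* By (3.7) and (4.3), the labels $R\ge1$ contribute $O(N^\varepsilon)$ to $\mathfrak n_1$. The potential $V_N$ is $O(N^{-2m})$ and is supported in $B_{CN}$. For $z$ in this ball, $|\partial_\lambda^jG_0(z,z')|\lesssim|z-z'|^{1/2-\kappa}$. So by (3.5) the label $0$ contributes $O(N^{1/2})$.

*Case (H), $p>1$.* By (2.2), $\|V_N1_{\rho<N^{3/4}}\|_*\to0$ uniformly in the axis. So we may assume that $V_N$ vanishes for $\rho<N^{3/4}$, and then so does $T_{\xi_2}f$. We now estimate the outer factor $T_{\xi_1}$.

- The label $0$ contributes $O(N^{-2m})$.
- The labels $R\geq1$ outside $[N^{1/2},N^{5/4}]$ contribute $o(1)$, by (3.7) and (4.3).
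- The remaining labels contribute $O(N^{-\epsilon_0/4})$, by (4.3) and the last assertion of Lemma 6.

*Case (H), $p=1$.* Since $X$ is the space of finite measures, it suffices to take $f=\delta_z$. Choose an axis through $z$ and any $\tilde p\in(1,n/2m)$. Because $b=0$, the $X$-norm for $\tilde p$ dominates that for $p=1$, and it is $O(1)$ on $\delta_z$. Since $V\in C_c^\infty$, the previous case applies.

### Step 3: grouping by the longest leg

Fix $x,y$, and take an axis through $\bar x=Nx$ and $\bar y=Ny$. Expanding (4.1) in labels gives terms with kernels
$$\pm\big(\Omega\delta_{\bar x},\ G_{R_1}\,\Omega V_NG_{R_2}\cdots\Omega V_NG_{R_k}\,\Omega\delta_{\bar y}\big).\tag{4.4}$$
Let $E_R$ be the sum of the terms whose largest label is $R$. We claim that for $R\ge1$,
$$\int\Big(1+\frac{|\tau|+N|x-y|}R\Big)^n|\check E_R(\tau)|\,d\tau\lesssim R^{-s}\big(\gamma(R/N)+R^{-1}\big),\tag{4.5}$$
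where, for a fixed constant $C$,
$$\gamma(r)=1_{\{r/4\le|x-y|\le4r\}}+\sum_{k\ge1}2^{-k}k^C\mathcal M_V(x,9kr).$$
The function $\gamma$ does not depend on $N$. By (2.1), $\sum_{r\in2^{\mathbb Z}}\gamma(r)\lesssim1$ uniformly in $x,y$.

Fix $k$ and the first index $j$ with $R_j=R$. By symmetry, (4.4) equals
$$\pm\big(\Omega V_NG_{R_{j-1}}\cdots\Omega V_NG_{R_1}\Omega\delta_{\bar x},\ \ G_R\,\Omega V_NG_{R_{j+1}}\cdots\Omega V_NG_{R_k}\Omega\delta_{\bar y}\big).$$
Each $G_{R_i}$ moves supports by at most $2R_i+3$, and each $\Omega$ by at most $2$. So every path that contributes lies in $B(\bar x,9kR)$, and $N|x-y|\le9kR$.

Products in $\lambda$ become convolutions in $\tau$, and
$$1+\Big|\sum_i\tau_i\Big|\Big/R\le\prod_i\big(1+|\tau_i|/\max\{R_i,1\}\big).$$
Apply (3.6) to leg $j$ and (4.2) to the two chains. Summed over the other labels, these terms contribute $O(k^C2^{-k}R^{-s})$ to the left side of (4.5). To obtain the remaining factor, split them into three groups.

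1. Suppose $R<100k$. Then $1\le100k/R$, which gives the factor $R^{-1}$.
2. Suppose $R\ge100k$ and $R_i\le R/(100k)$ for all $i\ne j$. Leg $j$ has length between $R/2-1$ and $2R+1$. All other steps together have length at most $R/10$. Hence $R/4\le N|x-y|\le4R$.
3. Suppose $R\ge100k$ and $R/(100k)<R_i\le R$ for some $i\ne j$. In the factor $\Omega V_NG_{R_i}$ we may replace $V_N$ by $V'=V_N1_{B(\bar x,9kR)}$. Estimate this factor by (3.7), using
$$\sup_z\mathcal M_{V'}(z,R_i)\lesssim k^C\mathcal M_V(x,9kR/N).$$
The three remaining chains are bounded by (4.2). There are $O(k^2)$ choices of $i$ and $R_i$.

Summing over $j$ and $k$ proves (4.5).

### Step 4: conclusion

The operators $G'\Omega$ and $E_0$ are real. The series $E=\sum_{R\ge1}E_R$ converges boundedly, by the proof of (4.5). Testing (4.1) on $C_c^\infty$ and using the last assertion of Lemma 2, we see that $\operatorname{Im}\mathcal R_{V_N}$ has kernel $\operatorname{Im}E$. Let $K_N=(\operatorname{Im}E)^\vee$.

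Multiplying (4.5) by $R^s$ and summing gives (2.9), both for $K_N$ and for $\check E$. Since $2\le s\le n-2$, (4.5) also gives, for every $T>0$,
$$T^s\int_{|\tau|\ge T}|K_N|\,d\tau\lesssim\sum_{R\ge1}\min\{T/R,R/T\}^2\big(\gamma(R/N)+R^{-1}\big).$$
Put $T=tN^{2m}$ and sum over $N$. In the first term keep $r=R/N$ fixed, so that $T/R=tN^{2m-1}/r$. In the second keep $R$ fixed. Both sums over $N$ are geometric, and the total is $\lesssim\sum_r\gamma(r)+\sum_RR^{-1}\lesssim1$.

This proves Proposition 4 for all but finitely many $N$.

## 5. Intermediate frequencies and embedded eigenvalues

For the finitely many remaining $N$, (2.10) follows from (2.9). Estimate (2.9) is preserved by fixed dilations and by multiplication by $C_c^\infty$ functions of $\lambda$. So it suffices to prove it in some neighbourhood of each $\lambda_0>0$. After rescaling $V$, we may take $\lambda_0=1$.

Let $P$ be as in Lemma 3. The operators $H$ and $H+P$ have the same absolutely continuous part. By Lemmas 2 and 3, $e=\operatorname{Im}\mathcal R_{V+P}$ near $\lambda=1$.

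Take a truncation $V=V_1+V_2$ to which case (S) applies, and put $Q=(V_1+P)\mathcal R_{V_2}$. Then
$$I+(V+P)\mathcal R_0=(I+Q)(I+V_2\mathcal R_0).$$
So $\Theta=(I+Q)^{-1}$ exists on $\mathcal H^*$ near $\lambda=1$, and $\mathcal R_{V+P}=\mathcal R_{V_2}\Theta$. Since $V_1+P$ is self-adjoint,
$$e=\Theta^*(\operatorname{Im}\mathcal R_{V_2})\,\Theta .\tag{5.1}$$

For $j\ge0$, let $\mathcal U_j$ be the Banach algebra of families $A(\lambda)=\int e^{i\lambda\tau}\check A(d\tau)$ whose measure kernels satisfy
$$\|A\|_{\mathcal U_j}=\sup_y\iint(1+|\tau|+|x-y|)^j\,|\check A|(d\tau,dx;y)<\infty .$$
The middle factor in (5.1) satisfies (2.9). So it suffices to show that $\Theta$ agrees near $\lambda=1$ with an element of $\mathcal U_s$.

**The operator $Q$.** We have $\mathcal R_{V_2}=E_0+E$, where $E_0=\sum_kG_0(-V_2G_0)^k$. Since $G_0\in\mathcal U_s$ and $\|V_2G_0\|_{\mathcal U_s}\lesssim\|V_2\|_*$, we get $E_0\in\mathcal U_s$. The kernel $\check E$ satisfies (2.9). Also $V_1$ is bounded with compact support, and $P$ has a rapidly decreasing kernel. Hence $Q\in\mathcal U_s$.

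**The inverse at $\lambda=1$.** By (2.3), the support of $G_0$, and (2.9),
$$|\mathcal R_{V_2}(1)(x,y)|\lesssim\langle x-y\rangle^{-s}(1+|x-y|^{-\kappa}).$$
Therefore $Q_1=Q(1)$ satisfies
$$|Q_1(x,y)|\lesssim\langle x\rangle^{-M}\langle y\rangle^{-s}(1+|x-y|^{-\kappa}).$$
For $k>n/2m$ the local singularity disappears from $Q_1^k$, so $\|Q_1^k\delta_y\|_{\mathcal H^*}\lesssim\langle y\rangle^{-s}$. Moreover $Q_1$ maps $\mathcal H^*$ to $L^1(\langle x\rangle^sdx)$. The identity
$$\Theta(1)=\sum_{j=0}^k(-Q_1)^j+(-1)^{k+1}Q_1\Theta(1)Q_1^k$$
now shows that the constant family $\Theta_1=\Theta(1)$ belongs to $\mathcal U_s$.

**The inverse near $\lambda=1$.** Put
$$A(\lambda)=\theta\big((\lambda-1)/\varepsilon\big)\,\Theta_1\,(Q(\lambda)-Q_1)\in\mathcal U_s .$$
The Fourier transform of $\theta(\lambda/\varepsilon)(e^{i\lambda\tau}-1)$ has $L^1$ norm $O(\varepsilon|\tau|)$. Hence $\|A\|_{\mathcal U_0}\lesssim\varepsilon\|Q\|_{\mathcal U_1}$. Choose $\varepsilon$ so small that $A$ has norm at most $\frac12$ both in $\mathcal U_0$ and on $\mathcal H^*$.

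The inequality $(1+\sum_{i=1}^kt_i)^s\le k^s\sum_i(1+t_i)^s$, for $t_i\geq0$, gives
$$\|A^k\|_{\mathcal U_s}\le k^{s+1}2^{1-k}\|A\|_{\mathcal U_s}.$$
So $\sum_k(-A)^k\Theta_1$ converges in $\mathcal U_s$, and it equals $\Theta$ for $|\lambda-1|\le\varepsilon$. This completes the proof of Proposition 4. ∎

## 6. Proof of Theorem A

Take $\eta\in C_c^\infty(\frac12,2)$ with $\sum_N\eta(\lambda/N)=1$ for $\lambda>0$. The $N$-th dyadic piece of $U_\beta(t)$ has kernel
$$U_{\beta,N}=\frac{2m}\pi N^{2m\beta}\int I(\tau)K_N(\tau,x,y)\,d\tau,\qquad I(\tau)=\int e^{-itN^{2m}\lambda^{2m}+i\lambda\tau}\lambda^{2m\beta-\kappa-1}\eta(\lambda)\,d\lambda .$$
Let $T=|t|N^{2m}$. Van der Corput's lemma gives $|I|\lesssim\langle T\rangle^{-1/2}$. For $|\tau|\le c_0T$ with $c_0$ small, integration by parts gives $|I|\lesssim\langle T\rangle^{-n}$. Thus
$$|t|^\beta|U_{\beta,N}|\lesssim T^\beta\langle T\rangle^{-1/2}\int_{|\tau|\ge c_0T}|K_N|\,d\tau+T^\beta\langle T\rangle^{-n}\int|K_N|\,d\tau .\tag{6.1}$$
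For $\beta=\beta_*=s+\frac12$, the sum over $N$ is bounded, by (2.10) and (2.9). This proves (1.1) and (1.3) at the endpoint.

Now let $0<\beta<\beta_*$. Put $u=N|t|^{1/2m}$ and $d=|t|^{-1/2m}|x-y|$. By (6.1) and (2.9),
$$|t|^\beta|U_{\beta,N}|\lesssim u^{2m\beta}(1+u)^{-m}(1+u^{2m}+ud)^{-s}.$$
The right side is at most $\min\{u^{2m\beta},u^{2m(\beta-\beta_*)}\}$. Summing over $N$ gives (1.1), and (1.3) for $d\le1$.

Finally, let $\beta\ge n/2m$ and $d\ge1$, and set $u_0=d^{1/(2m-1)}$. The terms with $u\ge u_0$ sum to $O(u_0^{2m(\beta-\beta_*)})$. The terms with $u<u_0$ are at most $d^{-s}u^{2m\beta-m-s}$. The exponent of $u$ is positive because $n>m+s$, so these terms also sum to $O(u_0^{2m(\beta-\beta_*)})$. This proves (1.3).

The condition $n/2m\le\beta_*$ is equivalent to $n\le4m^2-m$, which gives the last assertion. ∎

## 7. Proof of Theorem B

We use the focusing mechanism of [GV, EGG2]. Here $n\ge4m$, so $b=\kappa-a\ge\frac12$.

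Let $B$ be the closed unit ball, and fix distinct points $x_0,y_0\notin B$. Let $\mathcal C$ be the Banach space of real continuous functions vanishing outside $B$. For small $V\in\mathcal C$, zero is regular and the Born series converges at every energy. For $(x,y)$ near $(x_0,y_0)$,
$$\mathcal R_V(x,y)=\mathcal R_0(x-y)-\big(\mathcal R_0(x-\cdot),\ (I+V\mathcal R_01_B)^{-1}V\mathcal R_0(\cdot-y)\big).$$
In particular, $e$ is continuous there.

For $r\sim1$ and large $\lambda$, the free kernel is $C_0\lambda^br^{-a}e^{i\lambda r}+O(\lambda^{b-1})$ with $C_0\ne0$. By (2.8), the terms of order two and higher in $V$ sum to $O(\lambda^{2b+1-2m})$. Put $r_0=|x_0-y_0|$ and $d(z)=|x_0-z|+|z-y_0|$. Then
$$e(\lambda,x_0,y_0)=\operatorname{Im}\Big[C_0\lambda^br_0^{-a}e^{i\lambda r_0}-C_0^2\lambda^{2b}\int\frac{e^{i\lambda d(z)}V(z)\,dz}{|x_0-z|^a|z-y_0|^a}\Big]+O(\lambda^{2b-1}).$$

Choose $\Psi\in C_c^\infty(0,\infty)$ equal to $1$ at all the points $(d(z)/2m)^{1/(2m-1)}$, $z\in B$. Stationary phase in $\lambda$ gives
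$$J_N:=\int e^{-iN\lambda^{2m}}\Psi(\lambda)\,e(N\lambda,x_0,y_0)\,d\lambda=N^{2b-\frac12}\Lambda_N(V)+O(N^{2b-1}).$$
Here $\Lambda_N(V)=\int e^{iN\phi(z)}A(z)V(z)\,dz$, where $\phi$ is real and continuous, and $A$ is continuous and nowhere zero on $B$. Neither $\phi$ nor $A$ depends on $N$ or $V$. The free term contributes $O(N^{b-1/2})$, which is included in the error.

The real-linear maps $\Lambda_N:\mathcal C\to\mathbb C$ have norm at least $\frac12\int_B|A|$. By the uniform boundedness principle, there is $V\in\mathcal C$ for which $(\log N)|\Lambda_N(V)|$ is unbounded as $N\to\infty$. Every nonzero multiple of $V$ has the same property, so we may take $V$ as small as we like.

Given $\beta>0$, define $\psi\in C_c^\infty(0,\infty)$ by $\psi(\lambda^{2m})\lambda^{2m\beta-\kappa-1}=\Psi(\lambda)$, and put $t_N=N^{1-2m}$. Since $\kappa=s+2b$, along a sequence $N\to\infty$ we have
$$\big|[\psi(N^{-2m}H)U_\beta(t_N)](x_0,y_0)\big|=\tfrac{2m}\pi N^{2m\beta-\kappa}|J_N|\ge\frac{N^{2m\beta-\beta_*}}{\log N}.\tag{7.1}$$

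Now assume the bound in Theorem B. Split $\psi=\psi_1+\psi_2$, where $\check\psi_1(v)=\theta(4v/N)\check\psi(v)$. Then
$$\psi_1(N^{-2m}H)U_\beta(t_N)=\int\check\psi_1(v)\,U_\beta(t_N-vN^{-2m})\,dv .$$
Only times in $[t_N/2,3t_N/2]$ occur, so this kernel is $O(t_N^{-\alpha})$ almost everywhere near $(x_0,y_0)$.

For the other part, $|\psi_2(E)|\lesssim N^{-M}\langle E\rangle^{-M}$. Since $|e(\lambda,x,y)|\lesssim\lambda^\kappa$ by (2.9), the kernel of $\psi_2(N^{-2m}H)U_\beta(t_N)$ decays faster than any power of $N$.

By continuity, the left side of (7.1) is $O(N^{(2m-1)\alpha})$. Hence $(2m-1)\alpha\ge2m\beta-\beta_*$, which is the assertion. ∎
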